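\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Moment Infinite Divisibility via a Matrix Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benhida, Curto and Exner showed that, for a contractive weighted shift
$W_\alpha$ with positive weights, all the shifts $W_{\alpha^t}$ ($t>0$) are
subnormal exactly when $\alpha$ is log completely alternating. Their argument
rests on a theorem of Schoenberg type. We give a short proof that uses a
computation with finite matrices instead. Up to positive factors, the
differences that test the subnormality of $W_{\alpha^t}$ are the entries of
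$e^{tQ}$, where $Q$ is a triangular matrix having the differences of
$-\ln\alpha$ below its diagonal. Both implications follow, because $e^{tQ}$ is
entrywise nonnegative for all $t>0$ precisely when $Q$ is nonnegative off the
diagonal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal H$ be a complex Hilbert space. A bounded operator on $\mathcal H$
is \emph{subnormal} if it extends to a normal operator on a Hilbert space
containing $\mathcal H$. We are concerned with the case $\mathcal H=\ell^2$,
with orthonormal basis $e_0,e_1,\ldots$. A bounded sequence $\alpha=(\alpha_n)$
of positive numbers determines the \emph{weighted shift}
$W_\alpha e_n:=\alpha_ne_{n+1}$, which is a contraction when every
$\alpha_n\le1$. Its \emph{moments} are
\[
\gamma_n:=\|W_\alpha^ne_0\|^2=\alpha_0^2\cdots\alpha_{n-1}^2,\qquad \gamma_0=1 .
\]
Powers, logarithms and exponentials of sequences are taken term by term, so that
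$W_{\alpha^t}$ has moments $\gamma^t$.

\begin{definition}[\cite{BCE1}]
The shift $W_\alpha$ is \emph{moment infinitely divisible} (MID) if
$W_{\alpha^t}$ is subnormal for all $t>0$.
\end{definition}

Benhida, Curto and Exner \cite[Theorem 3.1]{BCE1} characterized the contractive
MID shifts by the signs of certain differences of their weights. The purpose of
this paper is to give a simpler proof of their theorem. For a real sequence $a$,
put $(\nabla a)_n:=a_n-a_{n+1}$. By the binomial theorem,
\begin{equation}\label{eq:nabla}
(\nabla^ka)_n=\sum_{r=0}^k(-1)^r\binom kr a_{n+r}\qquad(k,n\ge0).
\end{equation}

\begin{definition}
We call $a$ \emph{completely monotone} if $\nabla^ka\ge0$ for all $k\ge0$, and
\emph{completely alternating} if $\nabla^ka\le0$ for all $k\ge1$. A positive
sequence is \emph{log completely alternating} if its logarithm is completely
alternating.
\end{definition}

Like \cite{BCE1}, we start from the standard test for subnormality. It is a case
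of Agler's criterion \cite{Ag}, and it also follows by combining the
Berger--Gellar--Wallen theorem (\cite[III.8.16]{Con}, \cite{GW}) with
Hausdorff's moment theorem \cite{Hau}. For completeness, its proof is included
in Section~\ref{sec:berger}.

\begin{proposition}\label{prop:test}
A contractive weighted shift is subnormal if and only if its moment sequence is
completely monotone.
\end{proposition}

In \cite{BCE1}, the passage from this test to the weights is made by quoting a
theorem of Schoenberg type \cite[Ch.~4, Prop.~6.10]{BCR}: a sequence $\psi$ is
completely alternating exactly when $e^{-t\psi}$ is completely monotone for all
$t>0$. That result carries the difficulty. The usual proof of its harder half
takes the L\'evy--Khintchin representation of $\psi$, approximates the
representing measure by finite ones, expands an exponential, and uses the
stability of complete monotonicity under products and limits. One can avoid the
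representation by working with Leibniz's rule for differences and an induction
or a truncation. There are two further approaches. In \cite{BCE3}, MID shifts are
studied through the conditional positive definiteness of entrywise logarithms of
Hankel matrices. Mai, Scherer and Shenkman \cite{MSS} compare log-monotone and
monotone sequences as part of a study of multivariate geometric laws.

Our proof arranges the differences of a sequence in its Hausdorff matrix. One
binomial identity diagonalizes all such matrices at once, and so turns the
termwise power $\gamma^t$ into an ordinary matrix exponential $e^{tQ}$. The
theorem is then read off from the signs of the entries of $Q$, in both
directions together. The step from Proposition~\ref{prop:test} to the theorem
needs no integral representation, no product rule, no positive definiteness and
no induction.

The two tools are classical. The diagonalization is Hausdorff's (\cite{Hau}; see
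\cite[Ch.~XI]{Har}), and the criterion for $e^{tQ}$ to be nonnegative is
familiar from Markov chains (see \cite[Ch.~8]{Var}). The off-diagonal entries of
our $Q$ occur as rates in the work of Gnedin and Pitman \cite{GP}. The work
closest in spirit is that of di~Dio and Langer \cite{dDL}, who relate infinitely
divisible moment sequences to generators of positivity preserving diagonal
semigroups on polynomials. Our contribution is only the use of the two tools
together to prove the theorem, which we have not seen elsewhere.

\section{Some Auxiliary Results}\label{sec:aux}

Matrices are indexed by $0\le i,j\le N$, and a matrix is called
\emph{nonnegative} if all of its entries are. The \emph{Hausdorff matrix}
$H_N(a)$ of a real sequence $a$ is the lower triangular matrix with entries
\[
H_N(a)_{ij}:=\binom ij(\nabla^{i-j}a)_j\qquad(j\le i).
\]
Thus $a$ is completely monotone if and only if $H_N(a)$ is nonnegative for every
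$N$.

\begin{lemma}\label{lem:diag}
Let $P_{ij}:=(-1)^j\binom ij$. Then $P^2=I$ and, for every sequence $a$,
\begin{equation}\label{eq:diag}
H_N(a)=P\,\diag(a_0,\ldots,a_N)\,P .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:diag} is lower triangular. For $j\le i$, its $(i,j)$
entry is
\[
\sum_{r=0}^{i-j}(-1)^r\binom i{j+r}\binom{j+r}j a_{j+r}
=\binom ij\sum_{r=0}^{i-j}(-1)^r\binom{i-j}r a_{j+r},
\]
which is $H_N(a)_{ij}$ by \eqref{eq:nabla}. Taking $a\equiv1$ gives $P^2=I$.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $Q$ be a real square matrix. Then $e^{tQ}$ is nonnegative for all $t>0$ if
and only if $Q_{ij}\ge0$ whenever $i\ne j$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $Q_{ij}=\lim_{t\downarrow0}(e^{tQ})_{ij}/t$, which gives
necessity. For sufficiency, take $c$ so large that $Q+cI$ is nonnegative. Then
so is $e^{tQ}=e^{-ct}\sum_{m\ge0}t^m(Q+cI)^m/m!$.
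\end{proof}

\section{Main Result}

\begin{theorem}[{\cite[Theorem 3.1]{BCE1}}]\label{thm:main}
For a contractive weighted shift $W_\alpha$ with positive weights, the following
are equivalent:
\begin{enumerate}
\item[(i)] $W_\alpha$ is MID;
\item[(ii)] $(\alpha_n^2)$ is log completely alternating;
\item[(iii)] $(\alpha_n)$ is log completely alternating.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q_N:=H_N(\ln\gamma)$. Since $P=P^{-1}$, Lemma~\ref{lem:diag} gives
\begin{equation}\label{eq:key}
e^{tQ_N}=P\,\diag(\gamma_0^t,\ldots,\gamma_N^t)\,P=H_N(\gamma^t).
\end{equation}
Each $W_{\alpha^t}$ is a contraction with moments $\gamma^t$. So, by
Proposition~\ref{prop:test}, (i) holds if and only if $e^{tQ_N}$ is nonnegative
for all $t>0$ and all $N$. By Lemma~\ref{lem:exp}, this happens if and only if
every $Q_N$ is nonnegative below the diagonal. As
$\nabla\ln\gamma=-\ln\alpha^2$, the entries there are
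\[
(Q_N)_{n+k+1,\,n}=-\binom{n+k+1}{n}(\nabla^k\ln\alpha^2)_n
\qquad(k,n\ge0,\ n+k+1\le N).
\]
Those with $k=0$ are nonnegative because $\alpha_n\le1$. The nonnegativity of
those with $k\ge1$, for all $N$, is condition (ii). Finally, (ii) and (iii) are
equivalent because $\ln\alpha^2=2\ln\alpha$.
\end{proof}

\begin{example}
For $N=2$, identity \eqref{eq:key} reads
\[
\exp\left[t\begin{pmatrix}
0&0&0\\
-\ln\alpha_0^2&\ln\gamma_1&0\\
\ln(\alpha_1^2/\alpha_0^2)&-2\ln\alpha_1^2&\ln\gamma_2
\end{pmatrix}\right]
=\begin{pmatrix}
1&0&0\\
1-\gamma_1^t&\gamma_1^t&0\\
1-2\gamma_1^t+\gamma_2^t&2(\gamma_1^t-\gamma_2^t)&\gamma_2^t
\end{pmatrix}.
\]
On the left, the first subdiagonal records contractivity, and the corner records
$\alpha_0\le\alpha_1$, the first of the inequalities in (iii).
\end{example}

\section{Hausdorff matrices and Berger measures}\label{sec:berger}

We now give the classical proof of Proposition~\ref{prop:test}. It quotes only
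the spectral theorem and the weak-$*$ compactness of the probability measures on
$[0,1]$. Its combinatorial step, due to Hausdorff, is Lemma~\ref{lem:diag} once
more.

\begin{proof}[Proof of Proposition~\ref{prop:test}]
($\Longrightarrow$) Let $M$ be a normal extension of $W_\alpha$, and let $\mu$ be
the spectral measure of $M^*M$ at $e_0$. Then
$\gamma_n=\langle(M^*M)^ne_0,e_0\rangle=\int s^n\,d\mu(s)$. Since $\gamma_n\le1$
for all $n$, the measure $\mu$ is carried by $[0,1]$. Hence
$(\nabla^k\gamma)_n=\int s^n(1-s)^k\,d\mu(s)\ge0$.

($\Longleftarrow$) For $N\ge1$, the measure
$\mu_N:=\sum_{j=0}^NH_N(\gamma)_{Nj}\,\delta_{j/N}$ on $[0,1]$ is positive by
hypothesis. Comparing the $(N,n)$ entries in
$H_N(\gamma)P=P\diag(\gamma_0,\ldots,\gamma_N)$ gives
$\sum_jH_N(\gamma)_{Nj}\binom jn=\binom Nn\gamma_n$, that is,
\[
\int\prod_{r=0}^{n-1}\frac{Ns-r}{N-r}\,d\mu_N(s)=\gamma_n\qquad(0\le n\le N).
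\]
The case $n=0$ shows that $\mu_N$ is a probability measure. For fixed $n$, the
integrand tends to $s^n$ uniformly on $[0,1]$ as $N\to\infty$. So any weak-$*$
cluster point $\mu$ of $(\mu_N)$ satisfies $\int s^n\,d\mu(s)=\gamma_n$ for all
$n$.

On $L^2(\mu\times d\theta/2\pi)$ over $[0,1]\times[0,2\pi)$, multiplication by
$z:=\sqrt s\,e^{i\theta}$ is a bounded normal operator. The functions
$f_n:=z^n/\sqrt{\gamma_n}$ are orthonormal, and $zf_n=\alpha_nf_{n+1}$.
Identifying $e_n$ with $f_n$ exhibits a normal extension of $W_\alpha$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item[1.] The argument also works one order at a time. Fix $k\ge1$ and let
$W_\alpha$ be a contraction. Then $\nabla^m\gamma^t\ge0$ for all $t>0$ and
$0\le m\le k+1$ if and only if $\nabla^m\ln\alpha\le0$ for $1\le m\le k$.
Indeed, the $(i,j)$ entry of a power of a lower triangular matrix involves only
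the entries $(p,q)$ with $j\le q\le p\le i$. The proof of Lemma~\ref{lem:exp}
therefore applies to $Q_N$ within the band $0\le i-j\le k+1$, and
\eqref{eq:key} gives the claim. Compare the finite log-monotone sequences of
\cite{MSS}.

\medskip
\item[2.] The measure $\mu$ of Section~\ref{sec:berger} is the \emph{Berger
measure} of the shift. By the Weierstrass theorem it is determined by its
moments, so the whole sequence $(\mu_N)$ converges to it. For a contractive MID
shift, \eqref{eq:key} thus expresses the Berger measure of every $W_{\alpha^t}$
as the weak-$*$ limit
\[
\lim_{N\to\infty}\ \sum_{j=0}^N\bigl(e^{tQ_N}\bigr)_{Nj}\,\delta_{j/N}.
\]
This is not a closed form of the kind sought in \cite[Section 5]{BCE1}.

\medskip
\item[3.] Contractivity is only a normalization (cf.\ \cite[Section 3]{BCE2}).
Dividing $\alpha$ by $\|W_\alpha\|$ multiplies each $W_{\alpha^t}$ by a positive
scalar and adds a constant to $\ln\alpha$. None of (i)--(iii) is affected, so
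Theorem~\ref{thm:main} holds for every bounded shift with positive weights.
\end{itemize}

\end{document}
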